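\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ex}{\mathcal{E}xt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}

\title{Energy and the singular set of Hermitian Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the sharp energy threshold for controlling the singular set of a Hermitian Yang-Mills connection over $B_1\subset\C^n$. Above the threshold there are $SU(2)$ examples with arbitrarily large singular set which are limits of smooth solutions. On any compact K\"ahler manifold, the $(2n-6)$-dimensional measure of the singular set is at most quadratic in the energy, and this rate is optimal.
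\end{abstract}

A compactified moduli space of higher dimensional instantons must contain singular connections, and one wants to know how singular they can be for a given energy. We study this for Hermitian Yang-Mills (HYM) connections in complex dimension $n\geq3$. A unitary connection $A$ is \emph{admissible HYM} if it has $L^2$ curvature and, outside a closed set of locally finite $\HH^{2n-4}$-measure, it is smooth with $F^{0,2}=0$ and $i\Lambda F$ a constant scalar. Its energy is
\[
\En(A)=\frac1{8\pi^2}\int|F_A^\circ|^2\,dvol,
\]
where $F^\circ$ is the trace-free part and $|\xi|^2=-\Tr\xi^2$. A one-instanton on $\mathbb R^4$ has energy $1$. The following is known.

\begin{itemize}
\item (Structure \cite{BS}) $A$ defines a reflexive sheaf $E$, which is polystable if the base is compact. The essential singular set $\Sing(A)$ is the locus $\Sing(E)$ where $E$ is not locally free. It is analytic of complex codimension at least $3$.

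\item (Small energy \cite{Tian}\cite{TT}) The monotonicity formula and $\epsilon$-regularity hold for $A$, and $\Tr(F_A\wedge F_A)$ is a closed current.

\item (Local examples \cite{Li}) Yang Li constructed HYM connections over $B_1\subset\C^3$ with arbitrarily many singular points and energy below a fixed, unspecified constant. He raised the hope that this cannot happen for limits of smooth connections, or on compact manifolds.

\item (Compact case) On projective manifolds the singular set is bounded in terms of the rank and the first two Chern classes, because the sheaves form a bounded family \cite{Maruyama}\cite{GSTW}. On $\PP^3$ there are explicit bounds for $c_3$ \cite{Hartshorne}\cite{LZ}. Zhou \cite{Zhou} recently proved boundedness on K\"ahler surfaces, where reflexive sheaves have no singularities.
\end{itemize}

Our first result identifies the constant in Li's theorem, in every dimension, and shows that the first hope fails.

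\begin{thm}\label{local}
Let $n\geq3$, $0<\rho<1$ and $\En_*=\frac{\pi^{n-2}}{(n-2)!}(1-\rho^2)^{n-2}$.
\begin{enumerate}
\item If $\En_0<\En_*$, every admissible HYM connection of rank $r$ over $B_1\subset\C^n$ with $\En(A)\leq\En_0$ satisfies
\[
\HH^{2n-6}(\Sing(A)\cap B_\rho)\leq C(n,r,\rho,\En_0).
\]
\item If $\En_0>\En_*$ there is no such bound, even for limits of smooth $SU(2)$ connections. More precisely, let $P$ be an affine complex subspace of codimension $2$ with $\HH^{2n-4}(P\cap B_1)<\En_0$, and let $g\neq0$ be any polynomial on $P$. There is an admissible $SU(2)$ HYM connection $A$ over $B_1$ with
\[
\Sing(A)=\{g=0\}\cap B_1,\qquad \En(A)<\En_0.
\]
Moreover there are smooth $SU(2)$ HYM connections $A_j$ over $B_1$, converging to $A$ in $C^\infty_{loc}$ up to gauge away from $\Sing(A)$, with $\En(A_j)\to\En(A)$.
\end{enumerate}
\end{thm}

Our second result confirms the other hope, with no projectivity assumption. Write $\Delta=c_2-\frac{r-1}{2r}c_1^2$ for the discriminant.

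\begin{thm}\label{global}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq3$. Every slope semistable reflexive sheaf $E$ of rank $r$ satisfies
\[
\HH^{2n-6}(\Sing(E))\leq C(X,\omega,r)\,\Delta_E(1+\Delta_E),\qquad \Delta_E=\Delta(E)\cdot\omega^{n-2}.
\]
In particular every admissible HYM connection of rank $r$ over $X$ satisfies
\[
\HH^{2n-6}(\Sing(A))\leq C(X,\omega,r)\,\En(A)(1+\En(A)).
\]
The quadratic growth is attained on $\PP^n$.
\end{thm}

The examples in Theorem \ref{local} follow Li's strategy of perturbing a monad metric by solving a Dirichlet problem. We use the Fueter map $z\mapsto(\epsilon g(z),t)\in\C^2/\mathbb Z_2$, which avoids the vertex when $t\neq0$, and control the energy by a Bott-Chern formula.

For Theorem \ref{global}, the idea is to minimise a penalised Donaldson functional on the blow-up of $X$ at a variable point $x$. The minimum is a quasi-plurisubharmonic function of $x$, with negativity $O(1+\Delta_E)$. It has logarithmic poles along the codimension $3$ part of $\Sing(E)$ and is locally bounded off $\Sing(E)$. This produces a nef class on a resolution, to which we apply Bogomolov's inequality.

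\begin{rmk}
We comment on the sources of the method and on what is left open.
\begin{itemize}
\item For $n=3$, a simple zero of $g$ gives the length two singularity whose smoothings are studied by Chen \cite{Chen2}, following an example of Chen and Sun. He proves that rank two singularities of odd length, such as Li's, cannot form in an isolated point degeneration.
\item The proof of Theorem \ref{global} draws on Kiselman's minimum principle \cite{Kiselman}, the Lelong-Skoda transform \cite{Vigny}, the Hecke modifications of Chen and Sun \cite{CS}, and Langer's way of applying Bogomolov's inequality to unstable sheaves \cite{Langer}.
\item We do not decide the borderline case $\En_0=\En_*$. Nor do we prove that semistable sheaves on a K\"ahler manifold form a bounded family.
\end{itemize}
\end{rmk}

\section{A model metric}

We first record how the Chern-Weil form depends on the metric. Put $dd^c=\frac i{2\pi}\partial\bar\partial$. For a Hermitian metric $h$ on a holomorphic bundle, let $\Theta_h=\frac i{2\pi}F_h$ and $T(h)=\frac1{8\pi^2}\Tr(F_h^\circ\wedge F_h^\circ)$. The form $T(h)$ represents $\Delta$, and on a K\"ahler manifold of dimension $m$,
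\begin{equation}\label{CW}
T(h)\wedge\frac{\omega^{m-2}}{(m-2)!}=\frac1{8\pi^2}\big(|F_h^\circ|^2-|\Lambda F_h^\circ|^2\big)\,dvol.
\end{equation}

\begin{lem}\label{BC}
Let $k=he^s$ with $\Tr s=0$, and let $\partial_t$ be the $(1,0)$ part of the Chern connection of $h_t=he^{ts}$. Define
\[
q_t=\frac i{2\pi}\Tr(\partial_ts\wedge\bar\partial s)\geq0,\quad Q=\int_0^1(1-t)q_t\,dt,\quad R(h,k)=\Tr(s\Theta_h)+Q.
\]
Then, with $f=\sqrt{c+|s|^2}$ for any constant $c>0$,
\begin{gather}
T(k)-T(h)=dd^cR(h,k),\label{BC1}\\
\tfrac12dd^c|s|^2=\int_0^1q_t\,dt+\Tr\big(s(\Theta_h-\Theta_k)\big),\label{BC2}\\
q_t\geq\tfrac i{2\pi}\partial f\wedge\bar\partial f,\qquad f\,dd^cf\geq\Tr\big(s(\Theta_h-\Theta_k)\big).\label{BC3}
\end{gather}
\end{lem}

\begin{proof}
Since $\frac d{dt}F_{h_t}=\bar\partial\partial_ts$, we have
\[
\tfrac d{dt}T(h_t)=dd^c\Tr(s\Theta_{h_t}),\qquad \tfrac d{dt}\Tr(s\Theta_{h_t})=q_t-\tfrac12dd^c|s|^2.
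\]
Integration gives \eqref{BC1} and \eqref{BC2}. The first part of \eqref{BC3} is Cauchy-Schwarz applied to $f\bar\partial f=\Tr(s\bar\partial s)$. The second part then follows from \eqref{BC2}.
\end{proof}

On a closed K\"ahler manifold, $\int R(h,k)\wedge\omega^{m-1}$ is Donaldson's functional. It satisfies the cocycle identity and is convex along geodesics of metrics. We shall use the following theorem twice.

\begin{thm}\label{Dirichlet}\cite{Donaldson}
On a holomorphic bundle over a compact connected K\"ahler manifold with nonempty boundary, every smooth Hermitian metric on the boundary extends uniquely to a metric with $\Lambda F=0$, smooth up to the boundary.
\end{thm}

\begin{eg}\label{model}
Over $\C^4\setminus\{0\}$, with coordinates $\xi=(x,y,a,b)$, consider the monad
\[
\underline\C\xrightarrow{(x,y,a,b)^t}\underline{\C^4}\xrightarrow{(-y,x,-b,a)}\underline\C.
\]
Let $\mathcal N$ be its cohomology bundle, and $H$ the metric induced by the standard one. The Chern connection is an $SU(2)$ connection invariant under dilations, so $|F_H|\leq C|\xi|^{-2}$. On each plane where $(a,b)$ is a nonzero constant, it is the ADHM one-instanton of scale $\lambda=(|a|^2+|b|^2)^{1/2}$. In particular it is anti-self-dual there, with energy density
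\begin{equation}\label{density}
6\pi^{-2}\lambda^4(\lambda^2+|w|^2)^{-4},\qquad w=(x,y).
\end{equation}
\end{eg}

\section{Dirichlet problem}

This section proves Theorem \ref{local}(2). Choose unitary affine coordinates $(w,z)\in\C^2\times\C^{n-2}$ with $P=\{w=0\}$. For $0<t\leq\epsilon\leq1$, set
\[
\Phi(w,z)=(w,\epsilon g(z),t),\qquad h_0=\Phi^*H.
\]
We work on $\overline B_2$, with constants independent of $\epsilon$ and $t$. Let $F_w$ be the component of $F_{h_0}$ along the $w$-planes. It is anti-self-dual, and $\partial_z\Phi=O(\epsilon)$, so
\begin{equation}\label{ansatz}
|F_{h_0}|\leq C|\Phi|^{-2},\quad|\Lambda F_{h_0}|\leq C\epsilon^2|\Phi|^{-2},\quad|F_{h_0}|^2\leq|F_w|^2+C\epsilon^2|\Phi|^{-4}.
\end{equation}
Let $h=h_0e^s$ be the HYM metric on $\Phi^*\mathcal N$ given by Theorem \ref{Dirichlet}, with $s=0$ on $\partial B_2$. The function $\Tr s$ is harmonic, hence zero, so $h$ defines an $SU(2)$ connection.

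\subsection{Barrier construction}

\begin{lem}\label{barrier}
Fix a uniform upper bound $M$ for $|\Phi|^2$. Then $|s|\leq C\epsilon^2\log(M/|\Phi|^2)$.
\end{lem}

\begin{proof}
The function $\log|\Phi|^2$ is plurisubharmonic, and its Laplacian in $w$ is at least $4|\Phi|^{-2}$. By \eqref{BC3} and \eqref{ansatz}, the function $\sqrt{c+|s|^2}-C\epsilon^2\log(M/|\Phi|^2)$ is subharmonic for $C$ large. Apply the maximum principle and let $c\to0$.
\end{proof}

\subsection{Energy estimate and singular limit}

\begin{lem}\label{energy}
For $\chi\in C^\infty_c(B_2)$ with $\chi\geq0$, as $\epsilon\to0$ we have, uniformly in $t$,
\[
\frac1{8\pi^2}\int\chi|F_h|^2\leq\int_P\chi\,d\HH^{2n-4}+o(1).
\]
\end{lem}

\begin{proof}
Since $|s|^2$ vanishes to second order on $\partial B_2$, integrating \eqref{BC2} gives $\int Q\wedge\omega^{n-1}\leq C\int|s||\Lambda F_{h_0}|$. By \eqref{CW}, \eqref{BC1} and integration by parts,
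\[
\int\chi|F_h|^2\leq\int\chi|F_{h_0}|^2+C_\chi\int|s||F_{h_0}|.
\]
The last integral is at most $C\epsilon^2\int|w|^{-2}\log(M/|w|^2)=O(\epsilon^2)$. Integrating first in $w$, and using $\log|g|\in L^1_{loc}$, we also get
\[
\epsilon^2\int|\Phi|^{-4}\leq C\epsilon^2\int\big(1+|\log(\epsilon|g|)|\big)\,dvol(z)=O(\epsilon^2|\log\epsilon|).
\]
Finally, the density \eqref{density} has mass one on each $w$-plane, and its scale is $O(\epsilon)$. Hence $\frac1{8\pi^2}\int\chi|F_w|^2\to\int_P\chi$, and \eqref{ansatz} gives the result.
\end{proof}

Choose $\chi=1$ near $\overline B_1$ with $\int_P\chi<\En_0$. Fix $\epsilon$ so small that the bound in Lemma \ref{energy} is less than $\En_0$, and let $t\to0$.

Away from $Z=\{w=0,\ g=0\}$, the metrics $h_0$ converge smoothly and $s$ is locally bounded. A HYM metric uniformly equivalent to a smooth background metric satisfies interior estimates of all orders \cite{BS}\cite[Appendix C]{JW}. So a subsequence converges smoothly off $Z$ to an admissible HYM connection $A$. By monotonicity, the energy in the $\tau$-neighbourhood of $Z\cap\overline B_1$ is at most $C\tau^{2n-4}\tau^{-(2n-6)}=C\tau^2$, uniformly in $t$. Thus the energies over $B_1$ converge.

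It remains to identify the singular set. Put $a=\epsilon g$. At $t=0$, the map
\[
(v_1,v_2,v_3,v_4)\mapsto(av_1-xv_3,\ av_2-yv_3,\ v_4)
\]
identifies the cohomology of the monad, off $Z$, with the kernel of
\[
(-y,x,a^2):\OO^3\to\OO.
\]
To check this, normalise $v_3$, $v_1$ or $v_2$ to zero where $a$, $x$ or $y$ respectively is nonzero. The kernel is reflexive. It is not free at any point of $Z$, since $\OO/(x,y,a^2)$ has projective dimension $3$ there. Hence $\Sing(A)=Z\cap B_1$.

If $\En_0>\En_*$, we may take $P$ at distance slightly less than $\rho$ from the origin. Let $g$ be a product of $N$ affine functions, whose zero sets are distinct hyperplanes of $P$ passing close to the centre of $P\cap B_\rho$. Then $\HH^{2n-6}(\Sing(A)\cap B_\rho)\geq cN$ with $c>0$ independent of $N$. This proves Theorem \ref{local}(2).

\section{Below the threshold}

Over a ball we can twist by a root of the determinant, so we assume that the structure group is $SU(r)$. The next lemma is \cite[Theorem 4.3.3]{Tian} for smooth sequences. We include the argument because our connections are singular.

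\begin{lem}\label{compactness}
Let $A_i$ be admissible HYM connections over $B_1$ with $\En(A_i)\leq\En_0$. After passing to a subsequence, there are an admissible HYM connection $A_\infty$ and a possibly empty subvariety $\Sigma$ of pure codimension $2$, with $\HH^{2n-4}(\Sigma)\leq\En_0$, such that $A_i\to A_\infty$ smoothly up to gauge on compact sets disjoint from $\Sigma\cup\Sing(A_\infty)$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be a weak limit of the energy measures, and let $S$ be the set where its $(2n-4)$-density is at least the $\epsilon$-regularity constant $\epsilon_0$. By monotonicity, $S$ is closed and has locally finite $\HH^{2n-4}$-measure. Off $S$, a subsequence converges smoothly to an admissible $A_\infty$.

The current $\Xi=\lim T(A_i)-T(A_\infty)$ is closed, of order zero, and supported in $S$. So it is rectifiable with real multiplicities \cite{AK}. It has type $(2,2)$, so its tangent planes are complex. By \eqref{CW} and Fatou's lemma, $\Xi\wedge\omega^{n-2}\geq0$. Thus $\Xi$ is positive, and Siu's decomposition \cite{Siu} gives $\Xi=\sum m_k[\Sigma_k]$.

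Off $\Sing(A_\infty)$, the density of $\mathfrak m$ is the Lelong number of $\Xi$. Hence $m_k\geq\epsilon_0$, the union $\Sigma$ of the $\Sigma_k$ is analytic, and $S\subset\Sigma\cup\Sing(A_\infty)$.

A general small $2$-dimensional slice transverse to $\Sigma_k$ misses the singular sets of all these connections. The integral of $T(A_i)-T(A_\infty)$ over it is an integer plus a Chern-Simons boundary term which tends to zero. So $m_k\geq1$, which gives the volume bound.
\end{proof}

\begin{lem}\label{nobubble}
Every $p\in B_1\setminus\Sigma$ has a neighbourhood in which the measures $\HH^{2n-6}(\Sing(A_i))$ are bounded.
\end{lem}

\begin{proof}
Choose linear coordinates $(w,\tau)\in\C^3\times\C^{n-3}$ centred at $p$, such that $p$ is at most an isolated point of $\Sing(A_\infty)\cap\{\tau=0\}$. There are $\sigma>0$ and a small polydisc $\DD$ such that the convergence is smooth near $\{\sigma\leq|w|\leq3\sigma\}\times\overline\DD$. For large $i$, the codimension $3$ part of $\Sing(A_i)$ in $\{|w|<\sigma\}\times\DD$ is then a branched cover of $\DD$, of some degree $d_i$. Over a smaller polydisc its volume is at most $Cd_i$, by the Chern-Levine-Nirenberg inequality with cutoff functions of $\tau$. It suffices to bound $d_i$.

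A reflexive sheaf has projective dimension at most one outside codimension $4$. So for general $\tau$, the restriction $\FF$ of the sheaf of $A_i$ to $\{|w|<3\sigma\}\times\{\tau\}$ has $\Ex^1(\FF,\OO)\neq0$ at $d_i$ points. As the ball is Stein, $\dim\Ext^1(\FF,\OO)\geq d_i$.

Let $U=\{\sigma<|w|<2\sigma\}$. Restricting extension classes gives a map from $\Ext^1(\FF,\OO)$ to the $L^2$ Dolbeault group $H^{0,1}_{L^2}(U,\FF^*)$. It is injective, because a retraction onto $\OO$ defined over $U$ extends inside by Hartogs' theorem.

The Levi form of $\partial U$ has two positive eigenvalues on the outer sphere and two negative ones on the inner sphere. This is condition $Z(1)$, so $(0,1)$-forms in the domain of $\bar\partial$ and $\bar\partial^*$ satisfy \cite{FK}
\[
\|v\|_{W^{1/2,2}}\leq C\big(\|\bar\partial v\|+\|\bar\partial^*v\|+\|v\|\big).
\]
The constant is uniform in $i$ and $\tau$, since the operators differ from a fixed one by bounded terms of order zero. Hence $H^{0,1}_{L^2}(U,\FF^*)$ is the space of harmonic forms, and Rellich's lemma bounds its dimension uniformly.
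\end{proof}

Suppose now that Theorem \ref{local}(1) fails along a sequence $A_i$. A subvariety of $B_1$ of pure dimension $q$ through a point $p$ has volume at least $\frac{\pi^q}{q!}(1-|p|^2)^q$ \cite{AHO}\cite{BH}. Since $\En_0<\En_*$, the variety $\Sigma$ misses $\overline B_\rho$. Covering $\overline B_\rho$ by finitely many neighbourhoods from Lemma \ref{nobubble} gives a contradiction. This completes the proof of Theorem \ref{local}.

\section{Compact K\"ahler manifolds}

Fix $E$ as in Theorem \ref{global}. Put $Z=\Sing(E)$, and let $Z_j$ be its components of codimension $3$. Constants $C$ depend only on $(X,\omega,r)$ unless they carry a subscript. We omit pullbacks from the notation.

\subsection{Bogomolov inequality}

Let $\alpha_0,\dots,\alpha_{n-2}$ be K\"ahler classes on a compact $n$-fold, and put $\gamma=\alpha_1\cdots\alpha_{n-2}$. A torsion-free sheaf which is semistable for $\alpha_0\gamma$ satisfies $\Delta\cdot\gamma\geq0$ \cite{BS}\cite{Chen1}. For an arbitrary bundle $V$, let $V_j$ be the Harder-Narasimhan quotients, of rank $r_j$, and set $\zeta_j=c_1(V_j)/r_j-c_1(V)/r$. Then $\Delta(V)=\sum\Delta(V_j)-\frac12\sum r_j\zeta_j^2$. Hence
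\begin{equation}\label{Bog}
2\Delta(V)\cdot\gamma\geq-\sum r_j\,\zeta_j^2\cdot\gamma,\qquad
\zeta^2\cdot\gamma\leq\frac{(\zeta\cdot\alpha_0\gamma)^2}{\alpha_0^2\cdot\gamma}.
\end{equation}
The second inequality is the Hodge index theorem \cite{DN}, valid for every real $(1,1)$-class $\zeta$.

A \emph{model} of $E$ is a reflexive sheaf $E'$ on a smooth projective modification $X'\to X$, such that $(X',E')$ agrees with $(X,E)$ over $X\setminus Z$. Removing a subvariety of codimension $3$ is injective on $H^4$, so $\Delta(E')$ pushes forward to $\Delta(E)$. The same holds between two models which agree outside codimension $3$ in the lower one. Every exceptional divisor $D$ has $D\cdot\omega^{n-2}=0$.

For a subsheaf $F\subset E'$, put $\xi_F=c_1(F)-\frac{\operatorname{rk}F}rc_1(E')$. Suppose that $E'$ is locally free and $\omega'$ is K\"ahler on $X'$. Semistability of $E$ and the Chern-Weil formula for subsheaves give
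\begin{equation}\label{subsheaf}
\xi_F\cdot\omega^{n-1}\leq0,\qquad\xi_F\cdot\beta\leq C_{E'}\,\omega'\cdot\beta,
\end{equation}
for every product $\beta$ of $n-1$ nef classes.

\begin{lem}\label{nef}
Let $E'$ be a model and $D$ an exceptional $\mathbb R$-divisor such that $\omega-D$ is nef. Then $\Delta(E')\cdot D\cdot\omega^{n-3}\leq\Delta_E$.
\end{lem}

\begin{proof}
After a further modification over $\Sing(E')$, we may assume that $E'$ is locally free. Take $\alpha_0=\omega+\eta\omega'$ and $\gamma=(\alpha_0-D)\alpha_0^{n-3}$. As $\eta\to0$, the class $\alpha_0\gamma$ is $\omega^{n-1}$ plus $O(\eta)$ times products of nef classes. So \eqref{subsheaf} gives $\zeta_j\cdot\alpha_0\gamma=O(\eta)$, while $\alpha_0^2\gamma\to\int\omega^n>0$. In the limit, \eqref{Bog} becomes $\Delta(E')\cdot(\omega-D)\cdot\omega^{n-3}\geq0$.
\end{proof}

\subsection{Resolution of the sheaf}

We build models $(X_k,E_k)$, starting from $(X,E)$. A \emph{centre} of $E_k$ is a component $W$ of $\Sing(E_k)$ whose image in $X$ has dimension $n-3$. Then $\dim W=n-3$ and $\deg W:=\int_W\omega^{n-3}>0$.

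Let $X_{k+1}$ be obtained by blowing up the reduced set $\Sing(E_k)$ and resolving the singularities of the result. Over each centre lies a prime divisor $D_W$ with general fibre $\PP^2$, on which $\OO(-D_W)$ restricts to $\OO(1)$. All other new divisors are \emph{negligible}, meaning that their images in $X$ have dimension at most $n-4$.

For a reflexive extension $E_{k+1}$ of $E_k$ across the new divisors, let $G_W$ be its restriction to a general fibre of $D_W$. This is a torsion-free sheaf on $\PP^2$, and
\begin{equation}\label{localdisc}
\Delta(E_{k+1})\cdot D_W\cdot\omega^{n-3}=\Delta(G_W)\deg W.
\end{equation}

\begin{lem}\label{tower}
The extensions can be chosen so that $\Delta(G_W)\geq\frac12$ for every centre, and so that some $E_k$ has no centres.
\end{lem}

\begin{proof}
\emph{Step 1: Hecke modifications.} By the slope $\mu$ of a sheaf on $D_W$ we mean its slope on a general fibre. Let $0\to F_1\to E_{k+1}|_{D_W}\to F_2\to0$ be exact, with $F_1,F_2$ torsion-free of ranks $r_1,r_2>0$. The kernel of $E_{k+1}\to F_2$ is another reflexive extension, whose restriction to $D_W$ is an extension of $F_1$ by $F_2(-D_W)$. Passing to it changes $\Delta(G_W)$ by
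\[
\frac{r_1r_2}{2r}\big(2\mu(F_1)-2\mu(F_2)-1\big)\in\frac1{2r}\mathbb Z,
\]
and does not affect the other centres.

Apply Lemma \ref{nef} to a K\"ahler class $\omega-D$ on $X_{k+1}$. By \eqref{localdisc}, it bounds from above a fixed combination of the numbers $\Delta(G_W)$ with positive coefficients. So after finitely many modifications we always have $\mu(F_1)-\mu(F_2)\leq\frac12$.

Twist by $D_W$ so that $G=G_W$ has $|\mu(G)|\leq\frac12$. Then all subsheaves of $E_{k+1}|_{D_W}$, of its dual and of its double dual have slope less than $1$. It follows that
\begin{equation}\label{vanishing}
H^0(G^*(-1))=H^0(G^{**}(-1))=0.
\end{equation}
Indeed, otherwise the fibrewise sections would generate, through the direct image on $W$, a subsheaf of slope at least $1$.

\emph{Step 2: positivity.} Let $U\subset\C^3$ be a small ball transverse to $W$ at a general point $0$, and let $U'\subset X_{k+1}$ be its blow-up, with exceptional plane $D$. The sheaves $\FF=E_k|_U$ and $\FF'=E_{k+1}|_{U'}$ are reflexive, $\FF$ is not free, and $\FF'|_D=G$.

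By \eqref{vanishing} and Serre duality, $H^0(G(-a))=0$ for $a\geq1$ and $H^2(G(-a))=0$ for $a\leq2$. With $\mu=\mu(G)$, Riemann-Roch gives
\[
h^1(G(-1))=\Delta(G)-\tfrac r2\mu(\mu+1),\qquad h^1(G(-2))=\Delta(G)-\tfrac r2\mu(\mu-1).
\]
Suppose both vanish. Then $\mu=\Delta(G)=0$ and $G$ is $0$-regular, so it is generated by $\chi(G)=r$ sections and is trivial. Since $H^1(\PP^2,\OO(j))=0$ for all $j$, these sections extend to a neighbourhood of $D$ by the theorem on formal functions. They trivialise $\FF'$, so $\FF$ is free, a contradiction. Adding the two formulas now gives $2\Delta(G)\geq1$.

The sheaf $G'=\FF'^*|_D$ also satisfies \eqref{vanishing}, and $\FF^*$ is not free. So the same argument gives $a\in\{1,2\}$ with $H^1(G'(-a))\neq0$.

\emph{Step 3: termination.} Let $\ell_W=\dim\Ext^1(\FF,\OO)\geq1$. This is the generic length of $\Ex^1(E_k,\OO)$ along $W$. Consider the exact sequence on $U'$
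\[
0\to H^1(\FF'^*(aD))\to\Ext^1(\FF',\OO(aD))\to H^0(\Ex^1(\FF',\OO))\to H^2(\FF'^*(aD)).
\]
We have $H^2(G'(j))=0$ for $j\geq-2$. By the theorem on formal functions, the last term therefore vanishes, and the first term surjects onto $H^1(G'(-a))\neq0$.

Restriction to $U'\setminus D$ maps the second term to $H^1(U\setminus0,\FF^*)$. This group equals $\Ext^1(\FF,\OO)$, as one sees by dualising a length one free resolution of $\FF$ and using $H^1(U\setminus0,\OO)=0$.

The restriction map is injective. Indeed, a retraction onto $\OO(aD)$ defined off $D$ is meromorphic along $D$, by coherence of direct images and Hartogs' theorem. A pole of order $j\geq1$ would induce a nonzero map $G\to\OO(-a-j)$, contrary to \eqref{vanishing}.

Hence the total length of $\Ex^1(\FF',\OO)$ is less than $\ell_W$. Every centre $W'$ of $E_{k+1}$ dominates some centre $W$ of $E_k$, and we conclude that $\ell_{W'}<\ell_W$. So the process stops.
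\end{proof}

A last modification, with negligible exceptional divisors, gives a model $(\hat X,\hat E)$ with $\hat E$ locally free. We fix it from now on.

\begin{cor}\label{order}
Let $J$ be a coherent ideal on $X$ whose zero set lies in $Z$, and suppose that it becomes $\OO(-D)$ on a modification of $\hat X$. Then
\[
\Delta(\hat E)\cdot D\cdot\omega^{n-3}\geq\tfrac12\sum_j\operatorname{ord}_{Z_j}(J)\deg Z_j.
\]
\end{cor}

\begin{proof}
Up to negligible divisors, $D$ pushes forward on $\hat X$ to $\sum_Wa_WD_W$. Here $W$ runs over the centres at all levels, $D_W$ means its total transform, and $a_W\geq0$ is the order along $W$ of the weak transform of $J$. In particular $a_{Z_j}=\operatorname{ord}_{Z_j}(J)$. Now use the projection formula, \eqref{localdisc} and Lemma \ref{tower}.
\end{proof}

\subsection{A minimum principle}

Let $Y$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $e$. Write $\omega_x,\omega_y$ for the pullbacks of $\omega$ from the two factors. Let $\Gamma$ be the logarithm of the squared norm of the canonical section of $\OO(e)$, so that $dd^c\Gamma=[e]-\theta$ with $\theta$ smooth. We choose the norm and $\delta>0$, depending only on $(X,\omega,r)$, so that
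\[
\Omega=\omega_x+\omega_y-\delta\theta\ \text{ is K\"ahler},\qquad\delta^n\leq\frac{v_0}{16r^2},\quad\text{where }v_0=\int_X\omega^n.
\]
Restrict the first factor to $X\setminus Z$ and replace the second by $\hat X$. This gives a proper submersion $\pi:\hat Y\to X\setminus Z$, whose fibre $\hat Y_x$ is the blow-up of $\hat X$ at $x$.

Fix a K\"ahler form $\hat\omega$ on $\hat X$ and a smooth metric $\hat h$ on $\hat E$, and pull them back to $\hat Y$. For $\eta>0$, put $\omega_\eta=\omega+\eta\hat\omega$ on $\hat X$ and $\Omega_\eta=\Omega+\eta\hat\omega$ on $\hat Y$. Both are K\"ahler. By \eqref{subsheaf}, for $\eta$ small depending on $E$,
\begin{equation}\label{smalleta}
\xi_F\cdot\omega_\eta^{n-1}\leq1\ \text{ for all }F\subset\hat E,\qquad\Delta(\hat E)\cdot\omega_\eta^{n-2}\leq\Delta_E+1,\qquad\int\omega_\eta^n\leq2v_0.
\end{equation}
All metrics on $\hat E$ below have the same determinant as $\hat h$. This can be arranged by a conformal change, which does not affect $F^\circ$.

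\begin{lem}\label{goodmetric}
There is $K$ with $1\leq K\leq C(1+\Delta_E)^{1/2}$ such that, for each $x\notin Z$, the bundle $\hat E$ over $(\hat Y_x,\Omega_\eta)$ has a smooth metric with $\|\Lambda F^\circ\|_{L^2}<K$.
\end{lem}

\begin{proof}
The K\"ahler class of $\hat Y_x$ is $\alpha=\omega_\eta-\delta e$, and $\alpha^n$ is comparable to $v_0$. Take the Harder-Narasimhan filtration for $\alpha$. Write $\zeta_j=\zeta_j'+m_je$, with $\zeta'_j$ pulled back from $\hat X$, and put $b_j=\zeta_j'\cdot\omega_\eta^{n-1}$. Then
\[
\sigma_j:=\zeta_j\cdot\alpha^{n-1}=b_j+\delta^{n-1}m_j,\qquad\zeta_j^2\cdot\alpha^{n-2}\leq b_j^2/v_0-\delta^{n-2}m_j^2,
\]
by the Hodge index theorem on $\hat X$.

Let $M=\sum r_j|m_j|$. By \eqref{smalleta}, the partial sums of $\sum r_jb_j$ are at most $1$. The $\sigma_j$ are decreasing and $\sum r_j\sigma_j=0$. Hence $|\sigma_j|\leq1+\delta^{n-1}M$ and $|b_j|\leq1+2\delta^{n-1}M$. Now \eqref{Bog} gives
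\[
\frac{\delta^{n-2}}rM^2\leq2(\Delta_E+1)+\frac{2r}{v_0}+\frac{8r\delta^{2n-2}}{v_0}M^2.
\]
By the choice of $\delta$, the last term is at most half of the left side. So $\sigma_j^2\leq C(1+\Delta_E)$.

Finally, the Atiyah-Bott formula on compact K\"ahler manifolds \cite{Jacob} says that the infimum of $\|\Lambda F^\circ\|^2_{L^2}$ over all metrics is a dimensional constant times $\sum r_j\sigma_j^2/\alpha^n$.
\end{proof}

Put $\Omega_\eta'=\omega_x+\omega_y+\eta\hat\omega$, and define a function on $X\setminus Z$ by
\[
\varphi=\delta\,\pi_*\big(\Gamma\,T(\hat h)\wedge\Pi_\eta\big),\qquad\Pi_\eta=\sum_{j=0}^{n-2}\Omega_\eta^j\wedge(\Omega_\eta')^{n-2-j}.
\]
We have $\delta\,dd^c\Gamma=\delta[e]+\Omega_\eta-\Omega_\eta'$. The term $[e]$ contributes nothing to $dd^c\varphi$, because $T(\hat h)|_e$ is pulled back from the base and $\Pi_\eta$ has degree less than the real dimension of the fibres $\PP^{n-1}$. Hence
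\begin{equation}\label{potential}
dd^c\varphi=\pi_*\big(T(\hat h)\wedge\Omega_\eta^{n-1}\big)-(n-1)\big(\Delta(\hat E)\cdot\omega_\eta^{n-2}\big)\,\omega.
\end{equation}
For a smooth metric $k=\hat he^s$ over $\hat Y_x$, define
\[
\Psi(x,k)=\varphi(x)+\int_{\hat Y_x}R(\hat h,k)\wedge\Omega_\eta^{n-1}+C_1K\int_{\hat Y_x}\sqrt{1+|s|^2}\,\omega_y^n,
\]
and set $u(x)=\inf_k\Psi(x,k)$.

\begin{prop}\label{psh}
For a suitable $C_1=C_1(X,\omega,r)$, the function $u$ is locally bounded on $X\setminus Z$ and satisfies $u\leq\varphi+C_1Kv_0$. It extends to an $L\omega$-plurisubharmonic function on $X$, where $0<L\leq C(1+\Delta_E)$ is independent of $\eta$.
\end{prop}

\begin{proof}
The upper bound comes from $k=\hat h$. A metric on one fibre extends smoothly to nearby fibres, so $u$ is upper semicontinuous.

\emph{Lower bound.} Let $k_x$ be the metric of Lemma \ref{goodmetric}. Write $k=k_xe^{s'}$ and $f'=\sqrt{1+|s'|^2}$. By \eqref{BC3} and the Poincar\'e inequality on $(\hat Y_x,\Omega_\eta)$,
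\begin{gather*}
\int R(k_x,k)\wedge\Omega_\eta^{n-1}\geq C^{-1}\|df'\|_{L^2}^2-CK\|f'\|_{L^2},\\
\|f'\|_{L^2}\leq C_{x,\eta}\|df'\|_{L^2}+C\int f'\omega_y^n.
\end{gather*}
The constant in front of the last integral is uniform, since it involves only $v_0$ and the volume of $\hat Y_x$. Also $f'\leq\sqrt{1+|s|^2}+C_{x,\eta}$ by the triangle inequality. The cocycle identity now shows that $\Psi(x,\cdot)$ is bounded below once $C_1$ is large. This bound is locally uniform in $x$, because $k_x$ extends to nearby fibres with $\|\Lambda F^\circ\|_{L^2}<K$.

\emph{Sub-mean value inequality.} Let $\overline\DD\subset X\setminus Z$ be an embedded holomorphic disc, and let $\phi>u$ be continuous on $\partial\DD$. Near each point of $\partial\DD$ there is a smooth family of metrics with $\Psi<\phi$. The functional $\Psi(x,\cdot)$ is convex along geodesics, since the distance function is convex on the symmetric space of Hermitian metrics. So geodesic interpolation on overlapping arcs gives a smooth metric over $\pi^{-1}(\partial\DD)$ with $\Psi<\phi$.

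By Theorem \ref{Dirichlet}, this extends to a metric $k=\hat he^s$ with $\Lambda F_k^\circ=0$ on the $(n+1)$-dimensional K\"ahler manifold $(\pi^{-1}(\overline\DD),\Omega_\eta)$. Put $\psi(x)=\Psi(x,k|_{\hat Y_x})$ and $f=\sqrt{1+|s|^2}$. By \eqref{BC1}, \eqref{smalleta} and \eqref{potential},
\[
dd^c\psi\geq\pi_*\big(T(k)\wedge\Omega_\eta^{n-1}+C_1K\,dd^cf\wedge\omega_y^n\big)-(n-1)(\Delta_E+1)\omega.
\]
We estimate the integrand pointwise, with norms taken using $k$ and $\Omega_\eta$. Since $\omega_y\leq C\Omega_\eta$, formula \eqref{CW} gives
\[
T(k)\wedge\Omega_\eta^{n-1}\geq C^{-1}|F_k^\circ|^2\,\Omega_\eta\wedge\omega_y^n.
\]
The forms $\Theta_{\hat h}$, $\hat\omega$ and $\omega_y$ all come from the $n$-dimensional manifold $\hat X$. Thus $\Theta_{\hat h}\wedge\omega_y^n=0$ and $\Omega_\eta\wedge\omega_y^n=\Omega\wedge\omega_y^n$. So \eqref{BC3} gives
\[
dd^cf\wedge\omega_y^n\geq-C|F_k^\circ|\,\Omega\wedge\omega_y^n.
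\]
Completing the square, the integrand is at least $-CK^2\,\Omega\wedge\omega_y^n$. The pushforward of $\Omega\wedge\omega_y^n$ is a fixed smooth form on $X$. Therefore $dd^c\psi\geq-L\omega$, with $L\leq C(1+\Delta_E)$.

We have $u\leq\psi$ on $\DD$ and $\psi<\phi$ on $\partial\DD$. Letting $\phi$ decrease to $u$, we obtain the sub-mean value inequality for the sum of $u$ and a local potential of $L\omega$. Finally, plurisubharmonic functions extend across subvarieties of codimension at least $2$.
\end{proof}

\subsection{Lelong numbers and the quadratic bound}

We normalise Lelong numbers so that $\log|y|^2$ has Lelong number $1$.

\begin{lem}\label{Lelong}
For a suitable small $\eta$, the generic Lelong number of $u$ along every $Z_j$ is at least $\delta^{n-1}/4$.
\end{lem}

\begin{proof}
Let $\eta$ run through a sequence tending to zero. Take a very general point of $Z_j$, coordinates centred there with $Z=\{y_1=y_2=y_3=0\}$, and a small disc $\DD=\{tv\}$ in a general direction $v$. By Siu's theorems \cite{Siu}, these can be chosen so that, for all our values of $\eta$, the Lelong number of $u|_\DD$ at $0$ is the generic Lelong number along $Z_j$.

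The ideal of the diagonal pulls back to $I=(y-tv)$ on $\DD\times\hat X$. Let $\tilde Y$ be a resolution of its blow-up, agreeing with $\hat Y$ over $t\neq0$. The forms $T(\hat h)$ and $\Pi_\eta$ are smooth on $\tilde Y$. The divisor $e$ pulls back to $e^h+e^v$, where $e^v$ lies over $t=0$ and $e^h$ maps to a curve in $\hat X$. By the Poincar\'e-Lelong formula, $dd^c(\varphi|_\DD)$ is an atomless measure plus a Dirac mass at $0$ of weight
\[
\nu(\eta)=\delta\int_{e^v}T(\hat h)\wedge\Pi_\eta.
\]
So the circle means of $\varphi$ are $(\nu(\eta)+o(1))\log|t|^2$. Since $u-\varphi$ is bounded above, the Lelong number of $u|_\DD$ is at least $\nu(\eta)$.

The function $\nu$ is a polynomial in $\eta$, so it suffices to prove $\nu(0)\geq\delta^{n-1}/2$. The divisor $e^v$ maps to a point of $X\times X$, hence
\[
\nu(0)=\delta^{n-1}\,\Delta(\hat E)\cdot e^v\cdot(-e)^{n-2}.
\]
Let $\sigma$ be a local equation of the pullback of $D_{Z_j}$ to $\hat X$, and let $\hat P$ be the $2$-dimensional subscheme $\{\sigma=y_4=\dots=y_n=0\}$. It is the pullback of a general fibre $\PP^2$ of $D_{Z_j}$. The map $\hat X\to X_1$ is an isomorphism near all but finitely many points of this fibre, and we may assume that $[v_1:v_2:v_3]$ is not one of these exceptions.

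Away from the point $[v_1:v_2:v_3]$, we have $I=(t,\sigma,y_4,\dots,y_n)$ near $t=0$. This is a complete intersection, so its Samuel multiplicities along the components of $\hat P$ equal the lengths. Thus $e^v\cdot(-e)^{n-2}$ pushes forward to $[\hat P]$ \cite[Section 4.3]{Fulton}. By the projection formula and Lemma \ref{tower},
\[
\nu(0)=\delta^{n-1}\Delta(G_{Z_j})\geq\delta^{n-1}/2.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{global}. Demailly's regularisation theorem \cite{Demailly} gives an $(L+1)\omega$-plurisubharmonic function $u'\geq u-\mathrm{const}$, whose Lelong numbers are uniformly as close as we wish to those of $u$. Locally
\[
u'=\tfrac1m\log\textstyle\sum|g_l|^2+O(1),
\]
where the $g_l$ generate a coherent ideal $J$ on $X$. By Proposition \ref{psh}, the zero set of $J$ lies in $Z$. By Lemma \ref{Lelong}, we may assume $\frac1m\operatorname{ord}_{Z_j}(J)\geq\delta^{n-1}/8$.

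Pass to a modification of $\hat X$ on which $J=\OO(-D)$. The class $(L+1)\omega-\frac1mD$ contains a positive current with bounded potentials, so it is nef. Lemma \ref{nef} and Corollary \ref{order} give
\[
\frac{\delta^{n-1}}{16}\sum_j\deg Z_j\leq\frac1m\,\Delta(\hat E)\cdot D\cdot\omega^{n-3}\leq(L+1)\Delta_E\leq C\Delta_E(1+\Delta_E).
\]
Since $\sum_j\deg Z_j=(n-3)!\,\HH^{2n-6}(Z)$, this is the bound for sheaves.

If $E$ comes from an admissible HYM connection $A$, the closed current $T(A)$ represents $\Delta(E)$ on $X\setminus Z$, and hence on $X$. By \eqref{CW}, $\Delta_E=(n-2)!\,\En(A)$, which gives the bound for connections.

For sharpness we use the examples of Hartshorne \cite{Hartshorne}. On $\PP^n$, general forms of degrees $1,d,d$ define a reflexive sheaf by
\[
0\to\OO(-d-1)\to\OO(-d)\oplus\OO(-1)^{\oplus2}\to E\to0.
\]
It has rank $2$, $c_1=-1$, $c_2=d$ and $H^0(E)=0$. So it is stable, and by \cite{BS} it carries an admissible HYM connection, whose energy is proportional to $d-\frac14$. Its singular set is a complete intersection of codimension $3$ and degree $d^2$. This completes the proof of Theorem \ref{global}.

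\end{document}
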